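\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Prandtl system with Coriolis force]{Global existence and decay of analytic solutions to the three-dimensional Prandtl system with Coriolis force}
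\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rotation produces global solutions of the three-dimensional Prandtl system with zero outer flow, with no symmetry, monotonicity or zero-mean assumption. Tangentially analytic data of any size give a global solution if the rotation is fast and the gradient of their first normal moment is below a universal constant. This solution converges to a Gaussian dipole in inertial oscillation. Data of size $\e$ give a global solution as soon as the Coriolis parameter exceeds $e^{-c/\e}$, and this threshold is sharp up to the value of $c$. The proof combines a normal form at low tangential frequencies with an estimate of the remainder, in which the analytic radius is lost only in proportion to its current value.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous fluid near a wall in a rotating frame is a basic problem of geophysical fluid dynamics. At small Rossby number the boundary layer obeys Ekman's linear equations, for which we refer to \cite{CDGG,Gr,GM}. At Rossby number of order one, convection and Coriolis force have the same size inside the layer. If the axis of rotation is normal to the wall and the outer flow is at rest in the rotating frame, the layer is then governed by
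\begin{equation}\label{PC}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+w\p_zu+\Omega Ju-\p_z^2u=0,\qquad (t,x,z)\in\R_+\times\D\times\R_+,\\
&\dive u+\p_zw=0,\\
&u|_{z=0}=0,\quad w|_{z=0}=0,\quad \lim_{z\to\infty}u=0,\quad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
Here $\D$ is $\R^2$ or $\T^2=(\R/2\pi\mathbb Z)^2$, and $\nabla$, $\dive$ act on $x$. The unknowns $u=(u_1,u_2)$ and $w$ are the tangential and normal velocities, $Ju=(-u_2,u_1)$, and $\Omega\in\R$ is the Coriolis parameter. One may also view \eqref{PC} as the primitive equations with only vertical viscosity for a homogeneous fluid of infinite depth.

The term $w\p_zu$ contains a tangential derivative that no diffusion compensates. For $\Omega=0$, this makes the Prandtl system ill-posed in Sobolev spaces \cite{GD,LWY}, and solutions may blow up \cite{EE,KVW}. Local well-posedness holds for tangentially analytic data \cite{LCS,SC} and for data of Gevrey class $2$ \cite{DG,LMY}. Two lines of work concern large times.

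$\bullet$ Without rotation, the lifespan of small analytic solutions in two dimensions was studied by Zhang and Zhang \cite{ZZ}, and Ignatova and Vicol \cite{IV} proved almost global existence. Paicu and Zhang \cite{PZ} gave a global result for data with zero vertical mean. In three dimensions, Lin and Zhang \cite{LZ} proved almost global existence. Pan and Xu treated axisymmetric flows globally in time \cite{PX1}, and obtained a lifespan longer than any power of $1/\e$ for general Gevrey data of size $\e$ \cite{PX2}. They point out in \cite{PX2} that the decay in three dimensions is too slow to give global existence.

$\bullet$ Fast rotation yields global solutions of the Navier--Stokes equations \cite{BMN,CDGG}. For hydrostatic models without horizontal viscosity, only a longer lifespan has been derived from it. The inviscid primitive equations can blow up at every rate of rotation \cite{ILT}, although the lifespan of well-prepared analytic solutions tends to infinity with $|\Omega|$ \cite{GILT}. Lin, Liu and Titi \cite{LLT} proved results of the latter type with vertical viscosity and stress-free walls, under smallness assumptions on the baroclinic or the barotropic part of the data.

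\smallskip
In this paper we ask whether rotation can make the solutions of \eqref{PC} global. We know of no earlier global existence theorem for \eqref{PC} without symmetry, for any value of $\Omega$. The difficulty is that the Coriolis force does not improve the decay. A solution of the linearized problem with nonzero first moment $\int_0^\infty zu_0\,dz$ has size exactly $1/t$, so a Cauchy--Kowalevskaya estimate loses an amount $\log t$ of analytic radius.

We write $\w t=1+t$ and set
\begin{equation}\label{ss}
u(t,x,z)=\w t^{-1}e^{-\Omega tJ}V(\tau,x,y),\qquad \tau=\log\w t,\qquad y=\w t^{-\frac12}z.
\end{equation}
With the notation $\bar f=\int_0^yf\,dy'$, the system \eqref{PC} becomes
\begin{equation}\label{V}
\p_\tau V+(A-1)V+B(RV,V)=0,\qquad V|_{y=0}=0,\qquad V|_{\tau=0}=V_0,
\end{equation}
where $V_0=u_0$ and
\[
A=-\p_y^2-\frac y2\p_y,\qquad B(a,b)=a\cdot\nabla b-(\dive\bar a)\p_yb,\qquad R(\tau)=e^{-\Omega(e^\tau-1)J}.
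\]
We normalize the Fourier transform in $x$ by $f=\int e^{ik\cdot x}\wh f(k)\,dk$, where $dk$ is the counting measure on $\mathbb Z^2$ if $\D=\T^2$. Let $\Lam$ be the multiplier with symbol $\w k=1+|k|$. For $\lam\ge0$ we put
\[
\|f\|_{0,\lam}^2=\int\w k^6e^{2\lam\w k}\int_0^\infty|\wh f(k,y)|^2e^{\frac{y^2}4}\,dy\,dk,\qquad \|f\|_{1,\lam}=\|\p_yf\|_{0,\lam}.
\]
The first norm defines the space $X^0_\lam$. The space $X^1_\lam$ consists of the $f\in X_\lam^0$ with $\|f\|_{1,\lam}<\infty$ and $f|_{y=0}=0$. An \emph{analytic solution} of \eqref{V} on $[0,T]$ is a distributional solution in $C([0,T];X^0_\lam)\cap L^2(0,T;X^1_\lam)$ for some $\lam>0$. It is global if this holds for every $T$. We use the same words for \eqref{PC}, by means of \eqref{ss}. Analytic solutions are unique, by Lemma \ref{uniq} below. Finally, let
\begin{equation}\label{mom}
m_0(x)=\int_0^\infty zu_0(x,z)\,dz,\qquad \mu_0=\int|k|\,|\wh m_0(k)|\,dk.
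\end{equation}

Our first result concerns data of arbitrary size.

\begin{thm}\label{T1}
There is a universal constant $c_0>0$ with the following property. For all $\delta,M>0$ there exist $\Omega_0,c,C>0$ such that, if $u_0\in X^1_\delta$, $\|u_0\|_{1,\delta}\le M$ and $|\Omega|\ge\Omega_0$, the following hold.
\begin{itemize}
\item[(1)] If $\mu_0\le c_0$, then \eqref{PC} has a unique global analytic solution, and
\begin{equation}\label{decay}
\bigl\|e^{\frac{z^2}{8\w t}}e^{c\w t^{-1/100}\Lam}u(t)\bigr\|_{H^3_xL^2_z}\le C\w t^{-\frac34}.
\end{equation}
Moreover, there is $m_\infty\in H^3(\D)$ with $\|m_\infty-m_0\|_{H^3}\le C|\Omega|^{-1/2}$ such that
\begin{equation}\label{asym}
\Bigl\|e^{\frac{z^2}{8\w t}}\Bigl(u(t)-\frac{ze^{-\frac{z^2}{4\w t}}}{2\sqrt\pi\w t^{3/2}}\,e^{-\Omega tJ}m_\infty\Bigr)\Bigr\|_{H^3_xL^2_z}\le C\w t^{-\frac54}.
\end{equation}
\item[(2)] If $\mu_0>c_0$, the analytic solution exists at least as long as $\w t\le|\Omega|^{c_0/(3\mu_0)}$.
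\end{itemize}
\end{thm}

The second result determines how much rotation small data need.

\begin{thm}\label{T2}
Let $\delta>0$ and $0<\e\le1$.
\begin{itemize}
\item[(1)] There is $c_\delta>0$ such that, if $\Omega\ne0$, $u_0\in X^0_\delta$ and
\[
\|u_0\|_{0,\delta}\le\e,\qquad \e\log\bigl(e+|\Omega|^{-1}\bigr)\le c_\delta,
\]
then \eqref{PC} has a unique global analytic solution. It satisfies \eqref{decay} and \eqref{asym} for some $m_\infty\in H^3(\D)$, with constants depending on $\delta$ and $\Omega$.
\item[(2)] Let $\psi\in X^1_\delta$ be odd in $x$, with $\nabla\psi(0,z)=-\xi_0(z)\,e_1\otimes e_1$, where $\xi_0\ge0$ and $\xi_0\not\equiv0$. There is $C_\psi>0$ such that, if $u_0=\e\psi$ and $|\Omega|\le e^{-C_\psi/\e}$, then \eqref{PC} has no analytic solution on $[0,e^{C_\psi/\e}]$.
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] For every fixed $\Omega\neq0$, all sufficiently small data are thus global. In Theorem \ref{T1} the data need not be well prepared. The only smallness condition bears on $\mu_0$, and it involves no analytic norm. The rate in \eqref{decay} is optimal whenever $m_\infty\ne0$.
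\item[(2)] In Theorem \ref{T2}(2) one may take $\psi=-g(x)ze^{-z^2/4}e_1$, with $g=\sin x_1$ on $\T^2$ or $g=x_1e^{-|x|^2}$ on $\R^2$. These data have nonzero vertical mean, unlike those of \cite{PZ}. We impose no condition on $w$ at $z=\infty$.
\item[(3)] For solutions independent of $x_2$, with $u_2$ read as the buoyancy, \eqref{PC} is the boundary layer system of a stratified fluid along a slope at Prandtl number one. The theorems on $\T^2$ therefore apply to that system as well.
\item[(4)] We do not know whether the condition $\mu_0\le c_0$ is necessary for global existence. Nonzero outer flows are not treated here.
\end{itemize}
\end{rmk}

\begin{rmk}
\begin{itemize}
\item[(1)] The quadratic term in \eqref{V} oscillates with frequency $\Omega e^\tau$, which suggests a normal form, as in \cite{BMN,Sch}. The normal form loses further derivatives, so it cannot reach frequencies $|k|\gg|\Omega|e^\tau$. At those frequencies the usual analytic estimate loses a fixed amount of radius per unit of $\tau$. We therefore work on the intervals $[n,n+1]$. On each of them we treat a frequency truncation by the normal form, and show that the rest costs only a small \emph{fraction} of the current radius. This second estimate carries a very large constant, which is beaten by the exponential smallness of the truncation error.
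\item[(2)] Several tools come from earlier work. Gaussian weights and the associated Poincar\'e inequality were used for the Prandtl system in \cite{IV}; we need the version without boundary condition, \cite[Lemma 3.1]{PZ}. The spectral theory of $A$ is classical \cite{EK}. Letting the radius solve a differential equation driven by the solution is Chemin's method \cite{Ch}, applied to the Prandtl system in \cite{PZ,ZZ}. The auxiliary unknown of Section \ref{Srem} is adapted from Dietert and G\'erard-Varet \cite{DG} and from Li, Masmoudi and Yang \cite{LMY}. The blow-up proof uses the restriction to a line of symmetry of \cite{EE}, a weighted functional in the spirit of \cite{KVW}, and the accumulation over scales known from the critical Fujita problem \cite{Ha}.
\end{itemize}
\end{rmk}

We close with some notation. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. The constants $C_M$ and $c_M$ depend only on $M$ and may change from line to line. The real inner product of $X^0_\lam$ is $(\cdot\,|\,\cdot)_\lam$, and $\Pi_K$ is the Fourier projection onto $\{\w k\le K\}$. All functions of $(x,y)$ are real valued.

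\section{Weighted spaces and functional framework}\label{Sfr}

Let $\cH^0=L^2(\R_+,e^{y^2/4}dy)$, with norm $|\cdot|_0$, and put $|f|_1=|f'|_0$.

\begin{lem}\label{poin}
If $f\in\cH^0$, then $\|\bar f\|_{L^\infty}\lesssim|f|_0$. If also $f'\in\cH^0$, then
\begin{equation}\label{Poin}
|f|_0+|yf|_0+\|f\|_{L^\infty}\lesssim|f|_1.
\end{equation}
\end{lem}

\begin{proof}
The $L^\infty$ bounds follow from the embedding $\cH^0\subset L^1$. For compactly supported $f$, an integration by parts gives $|f|_0^2+\frac12|yf|_0^2\le2|yf|_0|f'|_0$. The general case follows by truncation.
\end{proof}

With the Dirichlet condition, $A$ is the self-adjoint operator on $\cH^0$ associated with the form $|f|_1^2$. Since $e^{y^2/8}Ae^{-y^2/8}=-\p_y^2+\frac{y^2}{16}+\frac14$, its eigenvalues are $1,2,3,\dots$. The projection onto the first eigenspace is
\[
\cP f=\Bigl(\int_0^\infty yf\,dy\Bigr)\varphi,\qquad\varphi=\frac{ye^{-y^2/4}}{2\sqrt\pi},\qquad|\varphi|_0\le1.
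\]
Hence $S(\tau)=e^{\tau(1-A)}$ satisfies, for $\tau\geq 0$,
\begin{equation}\label{semi}
|S(\tau)f|_0\le|f|_0,\qquad|(S(\tau)-\cP)f|_0\le e^{-\tau}|f|_0,\qquad\int_0^1|S(\tau)f|_1^2\,d\tau\le\frac32|f|_0^2.
\end{equation}
For $j\in\{-1,0,1,2\}$ let $\cH^j=D(A^{j/2})$, with norm $|f|_j=|A^{j/2}f|_0$. An integration by parts on finite sums of eigenfunctions gives $|Af|_0^2=|f''|_0^2-\frac12|f'|_0^2$. Thus $|f''|_0\lesssim|f|_2$ on $\cH^2$.

We define $X^j_\lam$ and $\|\cdot\|_{j,\lam}$ as in the introduction, with $\cH^j$ in place of $\cH^0$. For $j\in\{0,1\}$ and a time interval, which is $[0,1]$ unless otherwise stated, we set
\[
E^j_\lam=C(X^j_\lam)\cap L^2(X^{j+1}_\lam),\qquad \|f\|_{E^j_\lam}=\|f\|_{L^\infty(X^j_\lam)}+\|f\|_{L^2(X^{j+1}_\lam)}.
\]
We also need the seminorms
\[
[f]_{j,\lam}=\int|k|e^{\lam|k|}|\wh f(k)|_j\,dk\lesssim\|f\|_{j,\lam}.
\]
For $0\le\lam'<\lam$ and $s,K>0$ one has
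\begin{equation}\label{cau}
\|\Lam^sf\|_{j,\lam'}\le C_s(\lam-\lam')^{-s}\|f\|_{j,\lam},\qquad\|(1-\Pi_K)f\|_{j,\lam'}\le e^{-(\lam-\lam')K}\|f\|_{j,\lam}.
\end{equation}
If $\p_\tau f+(A-1)f=g$ on $[0,T]$ with $T\le1$, the standard parabolic energy estimates give
\begin{equation}\label{lin}
\|f\|_{E^j_\lam}+\|\p_\tau f\|_{L^2(X^{j-1}_\lam)}\lesssim\|f(0)\|_{j,\lam}+\|g\|_{L^2(X^{j-1}_\lam)},\qquad j=0,1,
\end{equation}
and, if $T=1$,
\begin{equation}\label{smooth}
\|f(1)\|_{1,\lam}\lesssim\|f(0)\|_{0,\lam}+\|g\|_{L^2(X^0_\lam)}.
\end{equation}
The bound on $\|f\|_{E^0_\lam}$ also holds with $g$ measured in $L^1(X^0_\lam)$. The same estimates hold for the Neumann realization of $A$, whose form is coercive by \eqref{Poin}.

The next two lemmas are proved in Appendix \ref{App}. The functions called $f$ and $g$ in them need not satisfy any boundary condition.

\begin{lem}\label{prod}
Let $\lam\ge0$ and $s\in\{0,\frac12\}$. Then
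\begin{equation}\label{p1}
\|fg\|_{0,\lam}\lesssim\|f\|_{1,\lam}\|g\|_{0,\lam},\qquad\|\Lam^s(\bar fg)\|_{0,\lam}\lesssim\|\Lam^sf\|_{0,\lam}\|\Lam^sg\|_{0,\lam}.
\end{equation}
For $(i,j,n)\in\{(0,1,0),(1,2,1),(1,0,-1)\}$,
\begin{equation}\label{p2}
\|B(a,b)\|_{n,\lam}\lesssim\|\Lam a\|_{i,\lam}\|b\|_{j,\lam}+\|a\|_{i,\lam}\|\Lam b\|_{j,\lam}.
\end{equation}
Finally,
\begin{equation}\label{p3}
\|\Lam^{-\frac12}B(a,b)\|_{0,\lam}\lesssim\|a\|_{1,\lam}\|\Lam^{\frac12}b\|_{0,\lam}+\|\Lam^{\frac12}a\|_{0,\lam}\|b\|_{1,\lam}.
\end{equation}
\end{lem}

\begin{lem}\label{comm}
There is a universal constant $C_1$ such that, for $0<\rho\le1$,
\begin{equation}\label{p4}
|(a\cdot\nabla f\,|\,f)_\rho|\le C_1\rho\,[a]_{1,\rho}\|\Lam^{\frac12}f\|_{0,\rho}^2+C_1\|\Lam^2a\|_{1,\rho}\|f\|_{0,\rho}^2.
\end{equation}
\end{lem}

The factor $\rho$ in \eqref{p4} is the reason why transport costs only a fraction of the radius.

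From now on, $R$ in \eqref{V} may be any continuous function of $\tau$ with values in $SO(2)$. Multiplication by $R(\tau)$ preserves all the norms above.

\begin{lem}\label{uniq}
Two analytic solutions of \eqref{V} with the same initial datum coincide.
\end{lem}

\begin{proof}
Let $V^1,V^2\in E^0_\lam$ on $[0,T]$ be two solutions, and let $f=V^1-V^2$. Then
\[
\p_\tau f+(A-1)f=-B(Rf,V^1)-B(RV^2,f).
\]
If $0\le\rho(\tau)\le\lam/2$, then \eqref{cau}, \eqref{p3} and Young's inequality give
\[
\frac12\frac d{d\tau}\|f\|_{0,\rho}^2\le(\dot\rho+\beta)\|\Lam^{\frac12}f\|_{0,\rho}^2,\qquad\beta=C\bigl(1+\|V^1\|_{1,\lam}+\|V^2\|_{1,\lam}\bigr),
\]
where $C$ depends on $\lam$ and on the norms of the two solutions. Taking $\rho=\lam/2-\int_0^\tau\beta$ shows that $f=0$ for a short time. Since $\beta\in L^2(0,T)$, this can be repeated with steps of fixed length.
\end{proof}

We shall construct solutions by inserting $\Pi_n$ in front of the data and of all terms that do not commute with it. Two standard facts will be used.

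First, for functions with frequencies in a fixed ball, the norms with different radii are equivalent. By \eqref{p2}, $\Pi_nB$ then maps $E^0_\lam\times E^0_\lam$ into $L^1(X^0_\lam)$, with a norm that tends to zero with the length of the time interval. The truncated problems are thus locally solvable by contraction, and their solutions continue as long as they stay bounded in $X^0_0$.

Second, suppose that $f^n$ is bounded in $L^\infty(X^0_\lam)$ for some $\lam>0$, that $\p_yf^n$ is bounded in $L^2(X^0_\lam)$, and that $\p_\tau f^n$ is bounded in $L^1(X^{-1}_0)$. By \eqref{Poin} and the Aubin--Lions--Simon lemma \cite{Si}, a subsequence converges strongly in $L^2(H^s_{\rm loc}(\D;\cH^0))$ for every $s$. This suffices to pass to the limit in $B$, since each of its terms contains at most one factor $\p_y$.

\section{Scheme of the proofs of Theorems \ref{T1} and \ref{T2}}

The rotation enters the existence proof only through the bound
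\begin{equation}\label{osc}
\Bigl|\int_s^{s'}R(\tau)\,d\tau\Bigr|\le\ka_0e^{-s}\qquad\text{for all }0\le s\le s'.
\end{equation}
For $R(\tau)=e^{-\Omega(e^\tau-1)J}$ it holds with $\ka_0=2/|\Omega|$, as one sees by substituting $t=e^\tau$ and integrating by parts. Theorem \ref{T1} will follow from the next statement.

\begin{thm}\label{T3}
There is a universal $c_0>0$ such that, for all $\delta,M>0$, there exist $\ka_*\in(0,1)$ and $c,C>0$ with the following property. Let $R$ satisfy \eqref{osc} with $0<\ka_0\le\ka_*$, let $V_0\in X^1_\delta$ satisfy $\|V_0\|_{1,\delta}\le M$, and define $m_0,\mu_0$ from $V_0$ as in \eqref{mom}. Put
\[
\eta=\frac{\max(\mu_0,c_0)}{100c_0},\qquad T=\infty\ \text{ if }\mu_0\le c_0,\qquad T=\frac{|\log\ka_0|}{200\eta}\ \text{ if }\mu_0>c_0.
\]
Then \eqref{V} has an analytic solution up to time $T$, and $\|V(\tau)\|_{0,ce^{-\eta\tau}}\le C$. If $\mu_0\le c_0$, there is $m_\infty$ such that
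\begin{equation}\label{asV}
\|m_\infty-m_0\|_{H^3}\le C\ka_0^{\frac12},\qquad\|V(\tau)-m_\infty\varphi\|_{0,0}\le C\bigl(e^{-\tau}+\ka_0^{\frac12}e^{-\frac\tau2}\bigr).
\end{equation}
\end{thm}

The solution is built on successive intervals of length one. On such an interval, which we translate to $[0,1]$, the hypotheses will be
\begin{equation}\label{adm}
0<\ka\le\lam^{100},\qquad\sup_{\tau\le1}\Bigl|\int_0^\tau R\Bigr|\le\ka,\qquad\|V_0\|_{0,\lam}\le M,\qquad\|V_0\|_{1,\lam}\le\lam^{-2}.
\end{equation}
The \emph{residual} of a function $U$ is
\[
F=\p_\tau U+(A-1)U+B(RU,U).
\]
In Section \ref{Slow} we construct an approximate solution with an exponentially small residual.

\begin{prop}\label{Plow}
Let $M\ge1$, and assume \eqref{adm} with $\lam$ sufficiently small in terms of $M$. Put $K=\ka^{-1/8}$ and $\rho_0=e^{-1/1000}\lam$. There is $U\in E^1_\lam$, with $U=\Pi_KU$ and $U(0)=\Pi_KV_0$, such that
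\begin{align}
\|U-S(\tau)\Pi_KV_0\|_{E^0_\lam}&\le C_M\ka^{\frac58},\label{l1}\\
\|\Lam^2U\|_{E^1_{\rho_0}}&\le C_M\lam^{-4},\label{l2}\\
\|F\|_{L^2(X^1_{\rho_0})}+\|V_0-U(0)\|_{1,\rho_0}&\le C_MK^3e^{-(\lam-\rho_0)K}.\label{l3}
\end{align}
\end{prop}

Section \ref{Srem} shows that such an approximate solution is close to an exact one. No oscillation is used there. The parameter $\sigma$ allows one to trade loss of radius against growth of the norm.

\begin{prop}\label{Prem}
There is a universal constant $C_2$ with the following property. Let $\rho_0,\sigma\in(0,1]$ and $N\ge1$. Let $U$ have bounded frequency support, with $\|\Lam^2U\|_{E^1_{\rho_0}}\le N$ and residual $F\in L^2(X^1_{\rho_0})$, and let $r_0\in X^0_{\rho_0}$. Put
\[
d=\|F\|_{L^2(X^1_{\rho_0})}+\|r_0\|_{0,\rho_0},\qquad\rho_1=\rho_0\exp\Bigl(-C_1\int_0^1[U]_{1,\rho_0}\,d\tau\Bigr)-3\sigma.
\]
If $\rho_1>0$ and $d\le\exp(-C_2N^2\sigma^{-2})$, then \eqref{V} with $V_0=U(0)+r_0$ has an analytic solution on $[0,1]$, and
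\[
\|V-U\|_{E^0_{\rho_1}}\le d\exp(C_2N^2\sigma^{-2}).
\]
\end{prop}

When $\Omega$ is small, we must first wait for the oscillation to set in. This is done in Section \ref{Sag}.

\begin{prop}\label{Pag}
There is a universal $c>0$ such that, if $T\ge1$, $\|V_0\|_{0,\delta}\le\e$ and $\e T\le c\delta$, then \eqref{V} has an analytic solution on $[0,T]$. Its $E^0_{\delta/2}$ norm on each subinterval of length one is at most $3\e$.
\end{prop}

Propositions \ref{Plow} and \ref{Prem} combine into the following lemma, which we prove at the end of this section.

\begin{lem}\label{step}
For each $M\ge1$ there is $\lam_*(M)\in(0,1)$ with the following property. Assume \eqref{adm} with $\lam\le\lam_*(M)$, and put
\[
\lam_+=\lam\exp\Bigl(-2C_1[V_0]_{0,\lam}-\frac1{300}\Bigr).
\]
Then \eqref{V} has an analytic solution on $[0,1]$, with
\[
\|V-S(\tau)V_0\|_{E^0_{\lam_+}}\le\ka^{\frac12},\qquad V(1)\in X^1_{\lam_+},\qquad\|V(1)\|_{1,\lam_+}\le\lam_+^{-2}.
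\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{T3}]
We take $c_0=1/(600C_1)$ and may assume $M\ge1$. For $\lam\le\delta/2$,
\[
[\cP V_0]_{0,\lam}\le\mu_0+\lam\int|k|^2e^{\lam|k|}|\wh m_0|\,dk\le\mu_0+C_\delta M\lam.
\]
We can therefore fix $\lam_0\le\min\{\delta/2,\lam_*(M+1),M^{-1/2}\}$, depending only on $\delta$ and $M$, such that $[\cP V_0]_{0,\lam_0}\le\mu_0+c_0/2$. Let $\ka_n=\ka_0e^{-n}$.

Suppose that Lemma \ref{step}, with $M+1$ in place of $M$, has been applied on $[j,j+1]$ with parameters $\lam_j,\ka_j$ for all $j<n$. Here $\lam_{j+1}$ is the radius $\lam_+$ given by the lemma. The errors $\Delta_j=V(j+1)-S(1)V(j)$ satisfy $\|\Delta_j\|_{0,\lam_{j+1}}\le\ka_j^{1/2}$, and
\begin{equation}\label{duh}
V(i)=S(i)V_0+\sum_{j<i}S(i-1-j)\Delta_j,\qquad i\le n.
\end{equation}
Since $\sum_j\ka_j^{1/2}\le3\ka_0^{1/2}$, it follows from \eqref{semi} that, for $\ka_*$ small enough,
\[
\|V(i)\|_{0,\lam_i}\le M+1,\qquad[V(i)]_{0,\lam_i}\le\mu_0+c_0+CMe^{-i}.
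\]
Our choice of $c_0$ gives $2C_1(\mu_0+c_0)+\frac1{300}\le\eta$. Consequently
\begin{equation}\label{rad}
\lam_n\ge c_1e^{-\eta n},\qquad c_1=\lam_0e^{-C'M},
\end{equation}
with $C'$ universal.

We require $\ka_*\le c_1^{200}$. If $\mu_0\le c_0$, then $\eta=1/100$, and $\ka_n\le c_1^{100}e^{-n}\le\lam_n^{100}$. If $\mu_0>c_0$ and $n\le T$, then $\ka_n\le\ka_0\le c_1^{100}e^{-100\eta n}\le\lam_n^{100}$. The bound $\|V(n)\|_{1,\lam_n}\le\lam_n^{-2}$ comes from the previous step, or from the choice of $\lam_0$ if $n=0$. So \eqref{adm} holds on $[n,n+1]$, and the induction continues up to time $T$. For $\tau\in[n,n+1]$ we have
\begin{equation}\label{between}
\|V(\tau)-S(\tau-n)V(n)\|_{0,\lam_{n+1}}\le\ka_n^{\frac12}.
\end{equation}
Together with \eqref{rad} and $\eta\le C_M$, this gives the bound on $V(\tau)$.

If $\mu_0\le c_0$, define $m_\infty$ by $m_\infty\varphi=\cP V_0+\sum_{j\ge0}\cP\Delta_j$. The first bound in \eqref{asV} is then clear. By \eqref{semi}, \eqref{duh} and \eqref{between}, for $\tau\in[n,n+1]$,
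\[
\|V(\tau)-m_\infty\varphi\|_{0,0}\le Me^{-\tau}+\sum_{j<n}e^{-(n-1-j)}\ka_j^{\frac12}+\sum_{j\ge n}\ka_j^{\frac12}+\ka_n^{\frac12}.
\]
This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply Theorem \ref{T3} with $\ka_0=2/|\Omega|$ and $\Omega_0=\max\{8,2/\ka_*\}$. The change of variables \eqref{ss} multiplies the weighted $L^2$ norm by $\w t^{-3/4}$, which gives \eqref{decay} and \eqref{asym}. In case (2), the solution exists for $\w t\le(|\Omega|/2)^{c_0/(2\mu_0)}$, and $(|\Omega|/2)^{1/2}\ge|\Omega|^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (2) is proved in Section \ref{Sbu}. For part (1), let $\ka_*$ be the constant of Theorem \ref{T3} for the radius $\delta/4$ and $M=1$. Let $T$ be the smallest number in $[1,\infty)$ with $2|\Omega|^{-1}e^{-T}\le\ka_*$. Then $T\le C_\delta\log(e+|\Omega|^{-1})$. If $c_\delta$ is small, Proposition \ref{Pag} gives a solution on $[0,T]$. Applying \eqref{smooth}, \eqref{p2} and \eqref{cau} on $[T-1,T]$, we get
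\[
\|V(T)\|_{1,\delta/4}\lesssim\e+\delta^{-1}\e^2.
\]
Since $\e\le c_\delta$, we may arrange that this norm is at most $1$ and that the quantity $\mu_0$ associated with $V(T)$ is at most $c_0$. The function $R(T+\cdot)$ satisfies \eqref{osc} with $\ka_0=\ka_*$. Theorem \ref{T3}, applied from time $T$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Let $U$, $K$ and $\rho_0$ be as in Proposition \ref{Plow}, and put $\lam^\flat=\lam\exp(-2C_1[V_0]_{0,\lam})$. Then $\lam^\flat\ge c_M\lam$. By \eqref{semi} and \eqref{l1},
\[
C_1\int_0^1[U]_{1,\rho_0}\,d\tau\le2C_1[V_0]_{0,\lam}+C_M\ka^{\frac58}\le2C_1[V_0]_{0,\lam}+\frac1{1000}
\]
if $\lam_*$ is small. We use Proposition \ref{Prem} with
\[
r_0=V_0-U(0),\qquad N=C_M\lam^{-4},\qquad\sigma=\tfrac13\bigl(e^{-2/1000}-e^{-3/1000}\bigr)\lam^\flat.
\]
Then $\rho_1\ge e^{-3/1000}\lam^\flat$. Since $\lam_+=e^{-1/300}\lam^\flat$, we have $\rho_1-\lam_+\ge c_M\lam$. Moreover, $\lam\ge\ka^{1/100}=K^{-2/25}$, so that
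\[
N^2\sigma^{-2}\le C_M\lam^{-10}\le C_MK^{\frac45},\qquad\lam K\ge K^{\frac{23}{25}}.
\]
By \eqref{l3}, with a universal $c>0$,
\[
d\exp(C_2N^2\sigma^{-2})\le C_MK^3\exp\bigl(C_MK^{\frac45}-cK^{\frac{23}{25}}\bigr)\le K^{-8}=\ka.
\]
The last inequality holds because $K\ge\lam_*^{-25/2}$ is large. Thus Proposition \ref{Prem} applies. The resulting solution satisfies
\[
\|V-S(\tau)V_0\|_{E^0_{\rho_1}}\le\|V-U\|_{E^0_{\rho_1}}+C_M\ka^{\frac58}+\|S(\tau)r_0\|_{E^0_{\rho_1}}\le4\ka+C_M\ka^{\frac58}\le\ka^{\frac12}.
\]
In particular $\|V\|_{E^0_{\rho_1}}\le4M$. By \eqref{p2} and \eqref{cau}, $\|B(RV,V)\|_{L^2(X^0_{\lam_+})}\le C_M\lam^{-1}$. Then \eqref{smooth} gives $\|V(1)\|_{1,\lam_+}\le C_M\lam^{-1}\le\lam_+^{-2}$, for $\lam_*$ small.
\end{proof}

\section{The normal form estimate of the low frequency part}\label{Slow}

This section is devoted to the proof of Proposition \ref{Plow}. We write $\Pi=\Pi_K$ and define $U$ by
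\begin{equation}\label{U}
\p_\tau U+(A-1)U+\Pi B(RU,U)=0,\qquad U|_{y=0}=0,\qquad U(0)=\Pi V_0.
\end{equation}
Consider an interval $[0,T]\subset[0,1]$ on which $U$ exists and $\|U\|_{E^0_\lam}\le4M$. Until further notice, time norms are taken on this interval. By \eqref{p2}, $\|B(RU,U)\|_{L^2(X^0_\lam)}\lesssim KM^2$. Since $\lam^{-2}\le K$, \eqref{lin} gives
\begin{equation}\label{U1}
\|U\|_{E^1_\lam}+\|\p_\tau U\|_{L^2(X^0_\lam)}\le C_MK.
\end{equation}

Let $\Sigma(\tau)=\int_0^\tau R$, so that $|\Sigma|\le\ka$, and put
\[
Z=\Pi B(\Sigma U,U),\qquad Y=U+Z-S(\tau)\Pi V_0.
\]
The first two cases of \eqref{p2} give
\begin{equation}\label{Z}
\|Z\|_{E^0_\lam}\lesssim\ka K\|U\|_{E^1_\lam}^2\le C_M\ka K^3.
\end{equation}
When the time derivative in $\p_\tau Z$ falls on $\Sigma$, it cancels the quadratic term of \eqref{U}. Hence
\[
\p_\tau Y+(A-1)Y=\Pi B(\Sigma\p_\tau U,U)+\Pi B(\Sigma U,\p_\tau U)+(A-1)Z,\qquad Y(0)=0.
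\]
We estimate the three terms on the right in $L^2(X^{-1}_\lam)$. For the first we use the case $(0,1,0)$ of \eqref{p2}, for the second the case $(1,0,-1)$, and for the third \eqref{Z}. In view of \eqref{U1}, each is at most $C_M\ka K^3$. So \eqref{lin} and \eqref{Z} yield
\[
\|U-S(\tau)\Pi V_0\|_{E^0_\lam}\le C_M\ka K^3=C_M\ka^{\frac58}.
\]
By \eqref{semi}, $\|S(\tau)\Pi V_0\|_{E^0_\lam}\le3M$. Thus $\|U\|_{E^0_\lam}<4M$ if $\lam$, and hence $\ka$, is small. By continuity, $U$ exists on $[0,1]$, and \eqref{l1} and \eqref{U1} hold there.

At the smaller radius $\rho_0$ we can pay for derivatives with powers of $\lam^{-1}$ instead of $K$. Using \eqref{cau} twice, through the radius $(\lam+\rho_0)/2$, together with \eqref{p2}, we find
\[
\|\Lam^2B(RU,U)\|_{L^2(X^0_{\rho_0})}\lesssim\lam^{-3}M^2,\qquad\|\Lam^2V_0\|_{1,\rho_0}\lesssim\lam^{-4}.
\]
Then \eqref{lin} with $j=1$ gives \eqref{l2}.

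Finally, $F=(1-\Pi)B(RU,U)$. The case $(1,2,1)$ of \eqref{p2} and \eqref{U1} give $\|B(RU,U)\|_{L^2(X^1_\lam)}\le C_MK^3$. Also $\|V_0\|_{1,\lam}\le K$. The second inequality in \eqref{cau} now gives \eqref{l3}. \qed

\section{Analytic energy estimate of the remainder}\label{Srem}

Here we prove Proposition \ref{Prem}. The equation for $r=V-U$ contains the term $(\dive R\bar r)\p_yU$. A direct estimate of this term would cost an amount of radius comparable to the size of $U$, so we remove it by a change of unknown. Let
\[
a=RU,\qquad\cL=\p_\tau+A+a\cdot\nabla-(\dive\bar a)\p_y,
\]
where $A$ is now regarded as a differential expression. Then $\cL U=U+F$. We look for a vector field $q$ and a scalar $h$ such that
\begin{equation}\label{qh}
\left\{\begin{aligned}
&\cL q=q-Rq\cdot\nabla U+2h\,\p_y^2U-\bar h\,\p_yF-F-B(Rr,r),\\
&\cL h=\dive(Rq),\qquad r=q+\bar h\,\p_yU,\\
&q|_{y=0}=0,\quad\p_yh|_{y=0}=0,\quad(q,h)|_{\tau=0}=(r_0,0).
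\end{aligned}\right.
\end{equation}
Apart from the transport terms and $B(Rr,r)$, the only tangential derivative of the unknowns is in the equation for $h$. We make it small by giving $h$ the weight $\sigma$ in the energy.

\begin{lem}\label{back}
Let $0<\lam\le\rho_0$, and let $(q,h)\in L^\infty(X^0_\lam)$ be a weak solution of \eqref{qh} with $\p_y(q,h)\in L^2(X^0_\lam)$. Then $V=U+r$ solves \eqref{V} with $V_0=U(0)+r_0$, and $V\in E^0_{\lam'}$ for every $\lam'<\lam$.
\end{lem}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Proposition \ref{Prem}]
We first consider the Galerkin truncation of \eqref{qh} with projection $\Pi_n$, and omit the index $n$ from $q$, $h$ and $r$. The truncated system is locally solvable as in Section \ref{Sfr}. Indeed, by \eqref{p1}, the additional linear terms map the energy space into $L^1(X^0_0)$, with small norm on short intervals. Define the radius $\rho(\tau)$ by
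\begin{equation}\label{rho}
\dot\rho=-C_1\rho\,[U]_{1,\rho_0}-\sigma-C_3N\sigma^{-1}\|r\|_{1,\rho},\qquad\rho(0)=\rho_0,
\end{equation}
where the universal constant $C_3$ is fixed below. Since $r$ has bounded frequency support, the right side is locally Lipschitz in $\rho$ with a constant integrable in time. So \eqref{rho} is solvable. We argue on an interval where $\rho>0$, and we take all norms at the radius $\rho(\tau)\le\rho_0$. Put
\[
\cE=\|q\|_0^2+\sigma^2\|h\|_0^2,\qquad\cD=\|q\|_1^2+\sigma^2\|h\|_1^2,\qquad\Gamma=\|\Lam^{\frac12}q\|_0^2+\sigma^2\|\Lam^{\frac12}h\|_0^2.
\]
Since $\p_yr=\p_yq+h\p_yU+\bar h\p_y^2U$, \eqref{p1} gives
\begin{equation}\label{r}
\begin{gathered}
\|r\|_0\lesssim N\sigma^{-1}\cE^{\frac12},\qquad\|\Lam^{\frac12}r\|_0\lesssim N\sigma^{-1}\Gamma^{\frac12},\\
\|r\|_1\lesssim N\sigma^{-1}\cD^{\frac12}+\sigma^{-1}\|U\|_2\,\cE^{\frac12}.
\end{gathered}
\end{equation}

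We take the inner product of the first equation of \eqref{qh} with $q$, and of the second with $\sigma^2h$. The projection $\Pi_n$ disappears, being self-adjoint. For $f\in\{q,h\}$, the boundary conditions give
\[
(\p_\tau f+Af\,|\,f)_\rho=\frac12\frac d{d\tau}\|f\|_0^2-\dot\rho\,\|\Lam^{\frac12}f\|_0^2+\|f\|_1^2.
\]
By \eqref{p4} and \eqref{p1}, the transport terms satisfy
\[
\bigl|\bigl(a\cdot\nabla f-(\dive\bar a)\p_yf\,\big|\,f\bigr)_\rho\bigr|\le C_1\rho\,[U]_{1,\rho_0}\|\Lam^{\frac12}f\|_0^2+CN\|f\|_0^2+CN\|f\|_1\|f\|_0.
\]
The coupling term obeys
\[
\sigma^2|(\dive Rq\,|\,h)_\rho|\le\sigma^2\|\Lam^{\frac12}q\|_0\|\Lam^{\frac12}h\|_0\le\frac\sigma2\,\Gamma.
\]
The other linear terms are handled by \eqref{p1}:
\begin{align*}
|(q-Rq\cdot\nabla U\,|\,q)_\rho|&\lesssim N\cE,&
|(h\,\p_y^2U\,|\,q)_\rho|&\lesssim\sigma^{-1}\|U\|_2\,\cD^{\frac12}\cE^{\frac12},\\
|(\bar h\,\p_yF\,|\,q)_\rho|&\lesssim\sigma^{-1}\|F\|_1\,\cE,&
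|(F\,|\,q)_\rho|&\le\|F\|_1\,\cE^{\frac12}.
\end{align*}
Finally, by \eqref{p3} and \eqref{r}, there is a universal $C_3$ such that
\[
|(B(Rr,r)\,|\,q)_\rho|\le C\|r\|_1\|\Lam^{\frac12}r\|_0\|\Lam^{\frac12}q\|_0\le C_3N\sigma^{-1}\|r\|_1\,\Gamma.
\]

By \eqref{rho}, all the terms containing $\Gamma$ are absorbed by $-\dot\rho\,\Gamma$. Young's inequality then gives
\[
\dot\cE+\cD\le C\bigl(N^2+\sigma^{-2}\|U\|_2^2+\sigma^{-1}\|F\|_1\bigr)\cE+\|F\|_1^2.
\]
Put $Q=N^2\sigma^{-2}\ge1$. Since $d\le1$, the coefficient of $\cE$ has integral at most $CQ$. Gronwall's lemma and \eqref{r} yield
\begin{equation}\label{gr}
\sup_\tau\bigl(\cE+\|r\|_0^2\bigr)+\int\bigl(\cD+\|r\|_1^2\bigr)\,d\tau\le d^2e^{CQ}.
\end{equation}
If $C_2$ is large enough, the hypothesis $d\le e^{-C_2Q}$ implies
\[
C_3N\sigma^{-1}\int\|r\|_1\,d\tau\le C_3N\sigma^{-1}d\,e^{CQ/2}\le\sigma.
\]
Integrating \eqref{rho}, we obtain
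\[
\rho(\tau)\ge\rho_0\exp\Bigl(-C_1\int_0^1[U]_{1,\rho_0}\,d\tau'\Bigr)-2\sigma=\rho_1+\sigma>0.
\]
Hence the truncated solution exists on $[0,1]$, and \eqref{gr} holds at the fixed radius $\rho_1+\sigma$, uniformly in $n$.

The equations bound $\p_\tau(q^n,h^n)$ in $L^1(X^{-1}_0)$. By the compactness statement of Section \ref{Sfr}, a subsequence of $(q^n,h^n)$ converges strongly in $L^2(H^s_{\rm loc}(\D;\cH^0))$ for every $s$, and so does $r^n$. The limit is a weak solution of \eqref{qh}, and it satisfies \eqref{gr} at the radius $\rho_1+\sigma$. Lemma \ref{back} concludes the proof, after increasing $C_2$ if necessary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{back}]
At any smaller radius, $\p_\tau h+Ah$ belongs to $L^2(X^0)$, and $h$ vanishes initially. By parabolic regularity, $\p_\tau h$ and $\p_y^2h$ belong to $L^2(X^0)$, and $\p_yh|_{y=0}=0$ in the sense of traces. Together with $U\in E^1_{\rho_0}$, this justifies the following computations in the sense of distributions. We use the identity
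\begin{equation}\label{cid}
\p_y\cL f=\cL\p_yf+\p_ya\cdot\nabla f-\bigl(\dive a+\tfrac12\bigr)\p_yf.
\end{equation}
For $f=\bar h$, it gives
\[
\p_y\bigl(\cL\bar h+(\dive a+\tfrac12)\bar h\bigr)=\cL h+\dive(\bar h\,\p_ya)=\dive(Rr).
\]
At $y=0$, the expression in parentheses on the left equals $-\p_yh=0$. Therefore
\[
\cL\bar h+(\dive a+\tfrac12)\bar h=\dive(R\bar r).
\]
For $f=U$, \eqref{cid} gives
\[
(\cL-1)\p_yU=\p_yF-\p_ya\cdot\nabla U+(\dive a+\tfrac12)\p_yU.
\]
Since $\cL(fg)=g\cL f+f\cL g-2\p_yf\,\p_yg$, the last two identities imply
\[
(\cL-1)(\bar h\,\p_yU)=\dive(R\bar r)\,\p_yU+\bar h\,\p_yF-\bar h\,\p_ya\cdot\nabla U-2h\,\p_y^2U.
\]
We add the equation for $q$ and use $Rr=Rq+\bar h\,\p_ya$. This gives
\[
(\cL-1)r=-B(Rr,U)-B(Rr,r)-F.
\]
Adding $(\cL-1)U=F$, we obtain the equation in \eqref{V} for $V=U+r$. The boundary and initial conditions hold because $\bar h$ vanishes at $y=0$ and at $\tau=0$. By \eqref{p1}, $V\in L^\infty(X^0_\lam)\cap L^2(X^1_\lam)$. Then $B(RV,V)\in L^2(X^0_{\lam'})$ for $\lam'<\lam$, and \eqref{lin} gives the continuity in time.
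\end{proof}

\section{Analytic energy estimate before the oscillation sets in}\label{Sag}

We now prove Proposition \ref{Pag}. Let $V$ solve the Galerkin truncation of \eqref{V}. By \eqref{p3}, there is a universal $C_4$ such that
\[
|(B(RV,V)\,|\,V)_\rho|\le C_4\|V\|_{1,\rho}\|\Lam^{\frac12}V\|_{0,\rho}^2.
\]
Define $\rho$ by $\dot\rho=-C_4\|V\|_{1,\rho}$ and $\rho(0)=\delta$. As long as $\rho>0$,
\[
\frac12\frac d{d\tau}\|V\|_{0,\rho}^2+\|V\|_{1,\rho}^2\le\|V\|_{0,\rho}^2.
\]
Since $A\ge1$, the norm $\|V\|_{0,\rho}$ is nonincreasing, and hence at most $\e$. Integrating the same inequality, we get
\[
\int_s^{s'}\|V\|_{1,\rho}^2\,d\tau\le\e^2\bigl(\tfrac12+s'-s\bigr).
\]
By the Cauchy--Schwarz inequality, $\rho\ge\delta-2C_4\e T$ on $[0,T]$. This is at least $3\delta/4$ if $c=1/(8C_4)$. The truncated solutions therefore exist on $[0,T]$, and they satisfy the asserted bounds at the radius $3\delta/4$. We pass to the limit as in Section \ref{Sfr}. Continuity in time with values in $X^0_{\delta/2}$ follows from \eqref{p2}, \eqref{cau} and \eqref{lin}. \qed

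\section{Blow-up under slow rotation}\label{Sbu}

It remains to prove Theorem \ref{T2}(2). Put
\[
g_0=\int_0^\infty\frac{z\,\xi_0(z)}{(1+z^2)^{3/2}}\,dz>0,\qquad C_\psi=\frac{4e^{18}}{g_0},\qquad T=e^{C_\psi/\e}.
\]
Assume that $|\Omega|T\le1$ and that $u$ is an analytic solution on $[0,T]$. Since $\psi\in X^1_\delta$, \eqref{lin} and \eqref{p2} show that $V\in E^1_\lam$ and $\p_\tau V\in L^2(X^0_\lam)$ for some $\lam>0$. This justifies the integrations by parts below.

By Lemma \ref{uniq}, $u$ is odd in $x$. Let $v=e^{\Omega tJ}u$, and let $\Xi(t,z)$ be the matrix with entries $\Xi_{ij}=-\p_{x_j}v_i(t,0,z)$. We have $\p_tv-\p_z^2v+u\cdot\nabla v+w\p_zv=0$. Differentiating at $x=0$, where $u$ and $v$ vanish, we obtain
\[
\p_t\Xi-\p_z^2\Xi+\omega\,\p_z\Xi=\Xi e^{-\Omega tJ}\Xi,\qquad\omega=\int_0^z\tr(e^{-\Omega tJ}\Xi)\,dz',\qquad\Xi|_{z=0}=0.
\]
The second row and the second column of $\Xi$ solve homogeneous linear parabolic systems with bounded coefficients and zero data. They vanish, by an $L^2$ estimate. Thus $\Xi=\xi\,e_1\otimes e_1$, where
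\begin{equation}\label{xi}
\p_t\xi-\p_z^2\xi=\cos(\Omega t)\bigl(\xi^2-\bar\xi\,\p_z\xi\bigr),\qquad\xi|_{z=0}=0,\qquad\xi|_{t=0}=\e\xi_0,
\end{equation}
and $\bar\xi=\int_0^z\xi\,dz'$. Testing \eqref{xi} with the negative part of $\xi$ shows that $\xi\ge0$. Note also that $\cos(\Omega t)\ge1/2$ on $[0,T]$.

For $L\ge1$, let $\chi=(1+z^2/L^2)^{-3/2}$ and $\phi_L=z\chi$. Direct computation gives
\[
\phi_L''\ge-9L^{-2}\phi_L,\qquad\int_0^\infty\phi_L\,dz=L^2,\qquad\chi'\le0,\qquad z|\chi'|\le3\chi,
\]
and $\phi_L$ increases with $L$. Integrating by parts twice, we find
\begin{align*}
\int\bigl(\xi^2-\bar\xi\,\p_z\xi\bigr)\phi_L&=2\int\xi^2\phi_L+\int\xi\bar\xi\,(\chi+z\chi')
=2\int\xi^2\phi_L+\int|\chi'|\bigl(\tfrac12\bar\xi^{\,2}-z\xi\bar\xi\bigr)\\
&\ge2\int\xi^2\phi_L-\frac12\int|\chi'|z^2\xi^2\ge\frac12\int\xi^2\phi_L.
\end{align*}
Hence $G_L=\int\xi\phi_L\,dz$ satisfies
\begin{equation}\label{GL}
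G_L'\ge-9L^{-2}G_L+\frac14\int\xi^2\phi_L\,dz.
\end{equation}

Let $g(t)=G_{\sqrt{\w t}}(t)$. Fix $t\le T$ and take $L^2=\w t$. Then $G_L(0)\ge\e g_0$. For $s\le t$, the monotonicity in $L$ and the Cauchy--Schwarz inequality give
\[
\int\xi(s)^2\phi_L\,dz\ge\int\xi(s)^2\phi_{\sqrt{\w s}}\,dz\ge\frac{g(s)^2}{\w s}.
\]
Integrating \eqref{GL} over $[0,t]$, we obtain
\[
g(t)\ge e^{-9}Y(t),\qquad Y(t)=\e g_0+\frac14\int_0^t\frac{g(s)^2}{\w s}\,ds.
\]
Thus $Y'\ge e^{-18}Y^2/(4\w t)$. Since $Y$ is finite on $[0,T]$, this forces $\log\w T\le4e^{18}/(\e g_0)=\log T$, which is a contradiction. \qed

\appendix
\section{The proofs of Lemmas \ref{prod} and \ref{comm}}\label{App}

Throughout, $k=p+l$, where $p$ is the frequency of the first factor and $l$ that of the second. We use $e^{\lam\w k}\le e^{\lam\w p}e^{\lam\w l}$, Young's inequality $L^1*L^2\subset L^2$, and
\begin{equation}\label{wie}
\int\w k\,e^{\lam\w k}|\wh f(k)|_j\,dk\lesssim\|f\|_{j,\lam}.
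\end{equation}
The last bound holds because $\w k^{-2}$ is square integrable in two dimensions.

\begin{proof}[Proof of Lemma \ref{prod}]
For $s\in\{0,\frac12\}$ we have $\w k^{3+s}\lesssim\w p^{3+s}+\w l^{3+s}$. By \eqref{wie}, the $L^2$ space with weight $\w k^{3+s}e^{\lam\w k}$ is therefore a convolution algebra, uniformly in $\lam$. Together with Lemma \ref{poin}, this gives \eqref{p1}.

The Fourier transform of $B(a,b)$ at $k$ is $i\int\beta_{p,l}\,dp$, where
\[
\beta_{p,l}=(l\cdot\wh a(p))\,\wh b(l)-W_p\,\p_y\wh b(l),\qquad W_p=\int_0^yp\cdot\wh a(p)\,dy'.
\]
We abbreviate $|\wh a(p)|_j$ and $|\wh b(l)|_j$ to $a_j$ and $b_j$. By Lemma \ref{poin}, $\|W_p\|_{L^\infty}\lesssim|p|a_0$ and $\|\p_yW_p\|_{L^\infty}\lesssim|p|a_1$. Hence
\begin{equation}\label{b0}
|\beta_{p,l}|_0\lesssim|l|\min\{a_0b_1,a_1b_0\}+|p|\,a_0b_1.
\end{equation}
If $\wh a(p)\in\cH^1$ and $\wh b(l)\in\cH^2$, then $\beta_{p,l}$ vanishes at $y=0$. Differentiating it in $y$ gives $|\beta_{p,l}|_1\lesssim(|p|+|l|)a_1b_2$. For $g\in\cH^1$,
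\[
\int W_p\,\p_y\wh b\;g\,e^{\frac{y^2}4}\,dy=-\int\wh b\,\Bigl(g\,\p_yW_p+W_pg'+\frac y2W_pg\Bigr)e^{\frac{y^2}4}\,dy.
\]
With \eqref{Poin}, this gives $|\beta_{p,l}|_{-1}\lesssim(|p|+|l|)a_1b_0$. These three bounds and the algebra property imply \eqref{p2}.

For \eqref{p3}, we deduce from \eqref{b0} that
\[
\w k^{\frac52}|\beta_{p,l}|_0\lesssim
\begin{cases}
a_1\,\w l^{\frac72}b_0+\w p^{\frac12}a_0\,\w l^3b_1&\text{if }|p|\le|l|,\\
\w p^{\frac72}a_0\,b_1&\text{if }|p|>|l|.
\end{cases}
\]
In each term we put the factor of lower frequency in $L^1$ by \eqref{wie}, and the other factor in $L^2$. This gives \eqref{p3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comm}]
Let $\Theta$ be the multiplier with symbol $\theta(k)=\w k^3e^{\rho\w k}$, and let $g=\Theta f$. Then
\[
\Theta(a\cdot\nabla f)=a\cdot\nabla g+[\Theta,a]\cdot\nabla f.
\]
The Gaussian weight does not depend on $x$. After an integration by parts in $x$, the contribution of the first term is therefore bounded by $\frac12\|\dive a\|_{L^\infty}\|f\|_{0,\rho}^2\lesssim\|a\|_{1,\rho}\|f\|_{0,\rho}^2$.

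For the commutator, we use $|\w k-\w l|\le|p|$ and $\w k\le\w p\w l$ to get
\[
\Bigl|\frac{\theta(k)}{\theta(l)}-1\Bigr|\le\bigl|e^{\rho(\w k-\w l)}-1\bigr|+e^{\rho|p|}\Bigl|\frac{\w k^3}{\w l^3}-1\Bigr|\le e^{\rho|p|}\Bigl(\rho|p|+\frac{3\w p^3}{\w l}\Bigr).
\]
Since $|l|\le\w k^{1/2}\w l^{1/2}+|p|$ and $\rho\le1$, it follows that
\[
|\theta(k)-\theta(l)|\,|l|\le\theta(l)\,e^{\rho|p|}\bigl(\rho|p|\w k^{\frac12}\w l^{\frac12}+4\w p^3\bigr).
\]
We bound $\wh a(p)$ in $L^\infty_y$ by \eqref{Poin} and apply Young's inequality. The first term contributes $C\rho\,[a]_{1,\rho}\|\Lam^{1/2}f\|_{0,\rho}^2$. By \eqref{wie}, the second contributes $C\|\Lam^2a\|_{1,\rho}\|f\|_{0,\rho}^2$. This proves \eqref{p4}.
\end{proof}

\end{document}
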